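\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\diff}{\,\mathrm d}

\begin{document}
\title[Lattice points on determinant surfaces]{Lattice points on determinant surfaces: square-root cancellation and uniformity in the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the integer solutions of $ad-bc=r$ in the box $[-X,X]^4$, uniformly in $r$. We obtain the optimal error term $O(X^{1+\ve})$ for $0<|r|\le X^{7/4}$, extending the known range $|r|\ll X$. For all $r\neq0$ we lower the exponent in the error term from $3/2$ to $47/36$. The first result comes from an exact formula for the number of solutions. The second uses the spectral theory of automorphic forms and a mean value estimate for Hecke eigenvalues which is stronger than the Kim--Sarnak bound in the critical range.
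\end{abstract}
\maketitle

\section{Introduction}

In the circle problem of Gauss, and in most problems modelled on it, the main term is well understood and the difficulty lies in the size of the remainder. The hyperbolic version is typical. Selberg showed that $6X^2+O(X^{4/3})$ elements of $SL(2,\Z)$ have Euclidean norm at most $X$ (see \cite[Chap.~15]{IK}), whereas the remainder is expected to be $O(X^{1+\ve})$. Duke, Rudnick and Sarnak \cite{DRS} extended the asymptotic formula to matrices of any size and any fixed non-zero determinant.

This article concerns the supremum norm, with a determinant that may grow with $X$. Let
\[
\mathcal S_r(X)=\#\{(a,b,c,d)\in\Z^4\cap[-X,X]^4:\ ad-bc=r\}.
\]
Since $\mathcal S_{-r}=\mathcal S_r$, we take $r\ge1$ throughout. The singular series and the singular integral are
\[
\fS(r)=\frac{\sigma(r)}{\zeta(2)r},\qquad \fI(\xi)=4\int_{\xi-1}^1\log|x|\,\log|x-\xi|\diff x\quad(0\le\xi\le2),
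\]
with $\fI(\xi)=0$ for $\xi>2$. Note that $\fI(0)=16$. Our object of study is
\[
E_r(X)=\mathcal S_r(X)-\fS(r)\,\fI(r/X^2)\,X^2 .
\]

Afifurrahman \cite{Af} obtained $E_r(X)\ll X^\ve(X^{5/3}+r)$. Using the Kuznetsov formula, Ganguly and Guria \cite[Theorem 1.1]{GG} proved that $E_r(X)\ll r^\theta X^{3/2+\ve}$ for $r\ll X^{1/3}$, where $\theta\le7/64$ is an exponent towards the Ramanujan--Petersson conjecture. Dhanda, Haynes and Prasala \cite{DHP} and Chapman and Mudgal \cite{CM1} then showed by elementary means that $E_r(X)\ll X^\ve(X+r)$. Prime values of $r$ between $X^2$ and $2X^2$ had been treated by Martin, White and Yip \cite{MWY}. For general large $r$, the best results we know of are those of Chapman and Mudgal \cite{CM2}:
\begin{equation}\label{CM}
E_r(X)\ll X^{3/2+\ve}\ \text{ for all }r,\qquad E_r(X)\ll X^{1+\ve}\ \text{ for }r=X^2+O(X).
\end{equation}
They suggest that square-root cancellation may hold for every $r$. It is thus known when $r$ lies within $O(X)$ of $0$ or of $X^2$. Our first theorem enlarges the first of these ranges and also identifies the leading part of the error. Put
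\[
\Delta(x)=\sum_{n\le x}\phi(n)-\frac{x^2}{2\zeta(2)}.
\]

\begin{theorem}\label{main}
For $1\le r\le X^2$ we have
\[
E_r(X)=32\sum_{l\mid r}l\,\Delta\Big(\frac Xl\Big)+O_\ve\bigg(X^\ve\Big(\frac rX+\frac{r^{8/3}}{X^{11/3}}\Big)\bigg).
\]
In particular, $E_r(X)\ll_\ve X^{1+\ve}$ uniformly for $1\le r\le X^{7/4}$.
\end{theorem}

\begin{remark}
For $r\le X^{7/4-\ve}$ the $O$-term is smaller than $X$ by a power of $X$. In this range Walfisz's bound for $\Delta$ \cite{Wa} gives $E_r(X)\ll_\ve\tau(r)X(\log X)^{2/3}(\log\log X)^{4/3}$. A bound $O(X)$ fails already for $r=1$, since $\Delta(x)=\Omega_\pm(x\sqrt{\log\log x})$ by Montgomery \cite{Mon}.
\end{remark}

The second theorem improves the first bound in \eqref{CM} over the whole range.

\begin{theorem}\label{uniform}
Uniformly for all $r\ge1$ we have
\[
E_r(X)\ll_\ve X^{47/36+\ve}.
\]
If the Ramanujan--Petersson conjecture holds for the Maass forms on $SL(2,\Z)$, then $47/36$ may be replaced by $7/6$.
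\end{theorem}

Theorem \ref{main} is deduced from an identity. Let
\[
\nu(n)=\#\{(x,y)\bmod n:\ xy\equiv -r \ (\mathrm{mod}\ n)\}=\sum_{l\mid(n,r)}l\,\phi(n/l).
\]

\begin{theorem}\label{exact}
For $1\le r\le X^2$ we have
\[
\mathcal S_r(X)=32\sum_{n\le X}\nu(n)-12\sigma(r)+8\sum_{1\le k<2r/X}\mathcal N(k),
\]
where $\mathcal N(k)$ is the number of pairs of integers $0\le s,t<k$ such that
\[
st\equiv-r\ (\mathrm{mod}\ k),\qquad \min\{st,(k-s)(k-t)\}>kX-r.
\]
The sum over $k$ vanishes if $r\le X$.
\end{theorem}

For $r=1$ this is a familiar consequence of the theory of Farey fractions. Lastly, we widen the second range in \eqref{CM}.

\begin{theorem}\label{near}
If $r=X^2+O(X^{3/2})$, then $E_r(X)\ll_\ve X^{1+\ve}$.
\end{theorem}

\begin{remark}
We do not prove square-root cancellation for all $r$. When $r\asymp X^2$, our method leads to individual Hecke eigenvalues at $r$ and to sharply truncated sums of Kloosterman sums. The conditional exponent $7/6$ corresponds to Kuznetsov's exponent $1/6$ \cite{Ku} towards the Linnik--Selberg conjecture on such sums.
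\end{remark}

\subsection{Sketch of the proofs}
The rows of a matrix of determinant $r$ form a basis of one of the $\sigma(r)$ sublattices of $\Z^2$ of index $r$. If such a lattice has $\fp\ge2$ pairs of primitive vectors in the square $[-X,X]^2$, then the bases inside the square correspond to the $2\fp-3$ edges of a triangulated polygon. This is linear in $\fp$ and can be summed exactly over the lattices. For $r\le X^2$ only the lattices with $\fp=1$ remain. They are counted by congruences to moduli $k\ll r/X$, and the count is complete for all but $O(1+r^2/X^3)$ moduli. The Weil bound is needed only for these. The case $\fp\le2$ of this idea is implicit in the proof of \cite[Theorem 2]{DHP}; see also Bacher \cite{Ba} for a related exact count.

For Theorem \ref{uniform} we smooth the box at every dyadic scale $X/K$. Poisson summation turns each piece into a sum of Kloosterman sums over an interval of moduli of length $X/K$. We express this sum as a Fourier coefficient of a Poincar\'e series on $SL(2,\Z)\backslash SL(2,\R)$, and we estimate it by Sobolev norms in the Kirillov model, following the approach of Blomer and Harcos \cite{BH}. No Bessel transforms are needed. A direct bound for the norm of the Poincar\'e series takes the place of the twisted large sieve inequalities of \cite{GG} and \cite{Luo}.

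With the Kim--Sarnak bound this gives the exponent $21/16$. To reach $47/36$ we show that few Maass forms come close to that bound at $r$. For this we apply the Hal\'asz--Montgomery argument to the symmetric fourth power lifts, in short intervals as in Landau's method. Rankin--Selberg convolutions were used for large sieve inequalities by Duke and Kowalski \cite{DK}, and their positivity was used for density theorems by Lichtman and Pascadi \cite{LP}, who also suggest passing to symmetric fourth powers. One more difficulty is that distinct forms might have the same lift. We bound this multiplicity for most forms by adapting the amplification argument of \cite{DK}.

\subsection{Notations and conventions}
We assume that $X$ is large and, as we may, that $r\le2X^2$. The symbol $\ve$ stands for an arbitrarily small positive number, not always the same one, on which implied constants may depend. We write $A\lle B$ for $A\ll_\ve X^\ve B$; whenever we do so, all parameters are bounded by a fixed power of $X$. As usual, $e(x)=e^{2\pi ix}$, $S(m,n;c)$ is the Kloosterman sum, $\phi$ is Euler's function, and $\tau(n)$ and $\sigma(n)$ are the number and the sum of the divisors of $n$. The letter $M$ runs over $1,2,4,\dots$.

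\section{Preliminaries}
\subsection{Results from the theory of automorphic forms}
Let $G=SL(2,\R)$, $\Gamma=SL(2,\Z)$, $n(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $\Gamma_\infty=\{\pm n(t):t\in\Z\}$. Let $D$, $D_+$, $D_-$ be the derivatives at $t=0$ of right translation by $\mathrm{diag}(e^{t/2},e^{-t/2})$, by $n(t)$ and by the transpose of $n(t)$. The Casimir operator is $\Omega=D^2+D+D_-D_+$.

Each non-trivial representation $\pi$ in the spectral decomposition of $L^2(\Gamma\backslash G)$ comes from a Maass cusp form, a holomorphic cusp form or an Eisenstein series. We write $\Omega_\pi$ for its Casimir eigenvalue, $\lambda_\pi(n)$ for its Hecke eigenvalues and $\mathrm d\pi$ for the spectral measure. In the last two cases $|\lambda_\pi(n)|\le\tau(n)$. The set $\{|\Omega_\pi|\le T^2\}$ has measure $O(T^2)$ for $T\ge1$. The Hecke--Maass cusp forms are denoted by $u_j$. They have Casimir eigenvalues $-\frac14-\kappa_j^2$ with $\kappa_j>1$, and real Hecke eigenvalues $\lambda_j(n)$.

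\begin{lemma}\label{spectral}(\textbf{The spectral expansion})
Let $P\in C_c^\infty(\Gamma\backslash G)$. Its decomposition $P=\int P_\pi\diff\pi$ commutes with $D$ and $\Omega$, satisfies $\|P\|^2=\int\|P_\pi\|^2\diff\pi$, and gives
\[
\int_0^1P(n(t))e(-rt)\diff t=\int_{\pi\ \text{non-trivial}}\frac{\lambda_\pi(r)}{\sqrt r}\,W_{P_\pi}(r)\diff\pi .
\]
Here the Whittaker function $W_v$ of a smooth vector $v$ of $\pi$ satisfies
\[
W_{Dv}(y)=yW_v'(y),\qquad\int_0^\infty|W_v(y)|^2\frac{\diff y}y\ll(1+|\Omega_\pi|)^\ve\|v\|^2 .
\]
\end{lemma}
\begin{proof}
See \cite[\S\S2.1, 3 and 4]{BH}.
\end{proof}

\begin{lemma}\label{means}
We have $|\lambda_j(n)|\le\tau(n)n^{7/64}$. For $T,N\ge1$ and any complex numbers $a_n$,
\begin{gather}
\sum_{\kappa_j\le T}\lambda_j(r)^2\ll(rT)^\ve(T^2+r^{1/2}),\label{kuz}\\
\sum_{\kappa_j\le T}\Big|\sum_{n\le N}a_n\lambda_j(n)\Big|^2\ll(NT)^\ve(T^2+N)\sum_{n\le N}|a_n|^2.\label{sls}
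\end{gather}
\end{lemma}
\begin{proof}
See \cite[Appendix 2]{Kim}, \cite[Lemma 2.4]{Mot} and \cite[Theorem 2]{DI}. The harmonic weights in the last two references are $\gg\kappa_j^{-\ve}$ by \cite{Iw}.
\end{proof}

\begin{lemma}\label{lifts}(\textbf{Symmetric powers})
Let $k\in\{2,4\}$ and $\pi_j=\sym^ku_j$.

(i) Each $\pi_j$ is a self-dual cuspidal automorphic representation of $GL(k+1)$, unramified everywhere. If $k=2$, distinct forms have distinct lifts.

(ii) The function $L_{ij}(s)=L(s,\pi_i\times\pi_j)$ is entire, except for a simple pole at $s=1$ when $\pi_i\cong\pi_j$. It has polynomial growth in vertical strips, and $L_{ij}(s)=\gamma_{ij}(s)L_{ij}(1-s)$ with
\[
\gamma_{ij}(s)=\prod_\mu\frac{\Gamma_\R(1-s-\sqrt{-1}\,\mu)}{\Gamma_\R(s+\sqrt{-1}\,\mu)},\qquad\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2).
\]
Here $\mu$ runs over the $(k+1)^2$ numbers $2a\kappa_i+2b\kappa_j$ with integers $|a|,|b|\le k/2$.

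(iii) Both $L_{jj}(1+\ve)$ and the residue of $L_{jj}$ at $s=1$ are $O(\kappa_j^\ve)$.
\end{lemma}
\begin{proof}
Automorphy is proved in \cite{GJ} and \cite{Kim}. By \cite{GJ} and \cite[Theorem 3.3.7]{KS}, cuspidality can fail only if a lower symmetric power is invariant under twisting by a non-trivial Dirichlet character. This is impossible in level one, since such a character is ramified. For the same reason, the last assertion of (i) follows from \cite[Theorem 4.1.2]{Ra}. For (ii) see \cite[\S2]{RS}, and for (iii) see \cite[Theorem 2]{Li}.
\end{proof}

\subsection{Results from Fourier analysis}
Let $0<\eta\le1$. We say that a smooth function $f$ on $\R^2/\Z^2$ is of class $\mathcal V(\eta)$ if its total variation on every horizontal and every vertical circle is $O(1)$, and its support lies within distance $O(\eta)$ of the origin. The second condition is void for $\eta=1$. Put
\begin{gather*}
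\mathcal R_M=\{(m,n)\in\Z^2:\ mn\neq0,\ M/2<\max(|m|,|n|)\le M\},\\
H_{l,M}(x;f)=\sum_{(lm,ln)\in\mathcal R_M}\widehat f(lm,ln)\,e(-mnx),
\end{gather*}
the sum being over integers $m,n$. It is empty unless $l\le M$.

\begin{lemma}\label{BV}
If $f$ is of class $\mathcal V(\eta)$, then, with norms taken on $\R/\Z$,
\begin{gather}
\|H_{l,M}\|_2\lle\Big(\frac\eta{lM}\Big)^{1/2},\qquad\|H_{l,M}\|_\infty\lle\frac1l,\label{Hnorms}\\
\sum_{(lm,ln)\in\mathcal R_M}|\widehat f(lm,ln)S(-mn,r;c)|\lle(cM)^{1/2}l^{-3/2}.\label{weil}
\end{gather}
\end{lemma}
\begin{proof}
Split $\mathcal R_M$ according to whether or not the first coordinate exceeds $M/2$ in modulus. Both parts are product sets, and we treat the first; for the second, exchange the variables. Thus $m$ takes $O(M/l)$ values, with $|lm|>M/2$. By partial integration, $f_m(y)=\int_0^1f(x,y)e(-lmx)\diff x$ is $O(1/M)$, and it is supported on a set of measure $O(\eta)$. Parseval's identity in $y$ gives
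\begin{equation}\label{l2}
\sum_{m,n}|\widehat f(lm,ln)|^2\ll\frac Ml\cdot\frac\eta{M^2}=\frac\eta{lM}.
\end{equation}
With the divisor bound, this proves the first estimate. For fixed $m$, the sum over $n$ in $H_{l,M}$ is the integral of $f_m$ against a Dirichlet kernel with its constant term removed. It is therefore $O(M^{-1}\log2M)$, which proves the second. The Weil bound gives $|S(-mn,r;c)|\le\tau(c)c^{1/2}(m,r)^{1/2}(n,r)^{1/2}$. Hence \eqref{weil} follows from the Cauchy--Schwarz inequality, \eqref{l2} and $\sum_{1\le m\le x}(m,r)\le\tau(r)x$.
\end{proof}

\begin{lemma}\label{poisson}
Let $f$ be of class $\mathcal V(1)$, and suppose that its derivatives of each order $i$ are $O_i(K^i)$, where $K\ge1$. Then
\begin{multline*}
\sum_{\substack{b,c\bmod a\\ bc\equiv-r}}f\Big(\frac ba,\frac ca\Big)=\nu(a)\widehat f(0,0)\\
+\sum_{M\le KX^\ve}\sum_{l\mid a}l\sum_{(lm,ln)\in\mathcal R_M}\widehat f(lm,ln)S\Big(-mn,r;\frac al\Big)+O(X^\ve(a,r)).
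\end{multline*}
\end{lemma}
\begin{proof}
We use Selberg's identity in the form
\[
\sum_{\substack{b,c\bmod a\\ bc\equiv-r}}e\Big(\frac{mb+nc}a\Big)=\sum_{\substack{t,c\bmod a\\ tc\equiv-m}}e\Big(\frac{rt+nc}a\Big)=\sum_{l\mid(m,n,a)}l\,S\Big(-\frac{mn}{l^2},r;\frac al\Big).
\]
The first equality comes from detecting the congruence by additive characters, and the second from sorting by $l=(t,a)$. Now expand $f$ in a Fourier series. The frequencies with $\max(|m|,|n|)\gg KX^\ve$ are negligible. For $n=0\neq m$ the sum above is at most $(a,r)\sum_{l\mid(m,a)}l$ in modulus, and $\widehat f(m,0)\ll1/|m|$. These terms contribute $\lle(a,r)$, and so do those with $m=0\ne n$.
\end{proof}

\section{The main term}
Since $\Delta(x)\ll x\log(2+x)$ for all $x>0$, we have
\begin{equation}\label{nusum}
\sum_{n\le x}\nu(n)-\tfrac12\fS(r)x^2=\sum_{l\mid r}l\,\Delta(x/l)\lle x .
\end{equation}
Let $\omega$ be the Leray measure $|a|^{-1}\diff a\diff b\diff c$ on the surface $ad-bc=r$. It is invariant under the signed permutations of the entries that preserve the determinant, and these can move any entry to the position of $a$. Let $\Vol(X)$ be the $\omega$-measure of $[-X,X]^4$. The map $(x,y)\mapsto xy$ carries Lebesgue measure on $[-1,1]^2$ to the density $2\log(1/|z|)$ on $[-1,1]$. Therefore $\Vol(X)=\fI(r/X^2)X^2$. Singling out the largest entry, we also get
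\begin{equation}\label{vol}
\Vol(X)=8\int_0^Xa\,\alpha(r/a^2)\diff a,\qquad\alpha(\xi)=\operatorname{area}\{(x,y)\in[-1,1]^2:xy\le1-\xi\}.
\end{equation}
In particular $\Vol(X+1)-\Vol(X)\ll X$. For $0\le\xi\le2$ we have
\begin{equation}\label{alpha}
\alpha(\xi)=2+2(1-\xi)(1-\log|1-\xi|),
\end{equation}
which equals $4-2\sum_{i\ge2}\xi^i/(i(i-1))$ when $\xi\le1$. Also $\fI(1)=8-4\zeta(2)$. Integrating from $\sqrt r$ to $X$ in \eqref{vol} and using $\sum_{i\ge2}1/(i(i-1)^2)=\zeta(2)-1$, we find
\begin{equation}\label{series}
\fI(\xi)=16-12\zeta(2)\xi+8\sum_{i\ge2}\frac{\xi^i}{i(i-1)^2}\qquad(0\le\xi\le1).
\end{equation}

\section{Bases of sublattices and the proofs of Theorems \ref{exact} and \ref{main}}
\subsection{Counting bases}
Let $B=[-X,X]^2$ and let $\|\cdot\|$ be the supremum norm. The \emph{vertices} of a lattice $\Lambda\subset\R^2$ are the pairs $\pm v$ of its primitive vectors. Two vertices form an \emph{edge} if they give a basis of $\Lambda$. Let $\fp(\Lambda)$ be the number of vertices in $B$.

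\begin{lemma}\label{edges}
If $\fp(\Lambda)\ge2$, then exactly $2\fp(\Lambda)-3$ edges have both vertices in $B$.
\end{lemma}
\begin{proof}
Choose a basis $v,w$ with $\|v\|+\|w\|$ minimal, and recall the mediant construction of the Farey graph. One starts from the pairs $(v,w)$ and $(v,-w)$. A pair $(z_1,z_2)$ produces the vertex $z_1+z_2$, whose \emph{parents} are $z_1$ and $z_2$, and the two new pairs $(z_1,z_1+z_2)$ and $(z_1+z_2,z_2)$. Every vertex other than $v,w$ is produced exactly once, and every edge other than $\{v,w\}$ joins a vertex to one of its parents.

We claim that $\|z_1+z_2\|\ge\max(\|z_1\|,\|z_2\|)$ for all these pairs. For the initial pairs this holds by minimality. It is inherited by the new pairs, because $\|2z_1+z_2\|\ge2\|z_1+z_2\|-\|z_2\|\ge\|z_1+z_2\|$, and likewise for $z_1+2z_2$. So the parents of a vertex in $B$ lie in $B$. If $\fp(\Lambda)\ge2$, it follows that $v,w\in B$, and the number of edges is $1+2(\fp(\Lambda)-2)$.
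\end{proof}

Now let $\Lambda$ run over the $\sigma(r)$ sublattices of $\Z^2$ of index $r$. Let $v_0,w_0$ be a basis of $\Z^2$. The vector $lv_0$ can be primitive in $\Lambda$ only if $l\mid r$. It is then primitive in exactly $l$ lattices, namely those spanned by $lv_0$ and $(r/l)w_0+iv_0$ with $i\bmod l$. Since $\Z^2$ has $8\phi(m)$ primitive vectors of norm $m$,
\begin{equation}\label{psum}
\sum_\Lambda\fp(\Lambda)=4\sum_{l\mid r}l\sum_{m\le X/l}\phi(m)=4\sum_{n\le X}\nu(n).
\end{equation}
Each edge gives four positively oriented bases, that is, four matrices of determinant $r$. If $N_i$ denotes the number of lattices with $\fp(\Lambda)=i$, Lemma \ref{edges} yields
\begin{equation}\label{euler}
\mathcal S_r(X)=32\sum_{n\le X}\nu(n)-12\sigma(r)+4N_1+12N_0 .
\end{equation}

\subsection{Proof of Theorem \ref{exact}}
As $r\le X^2$, Minkowski's theorem gives $N_0=0$. Hence $\fp(\Lambda)=1$ if and only if $\Lambda\cap B\subset\Z v$ for some primitive $v\in\Lambda$. Such a $v$ lies in $B$ and is unique up to sign. Rotating through a right angle, we see that $N_1$ is twice the number of such pairs $(\Lambda,v)$ with $v$ in the quadrant $x>0$, $y\ge0$.

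Consider any pair $(\Lambda,v)$ with $v$ primitive in $\Lambda$ and in this quadrant. There are unique integers $k,s,t,n$ such that
\[
v=(k-s,s),\qquad w=(t-n,n),\qquad 0\le s,t<k,
\]
is a positively oriented basis of $\Lambda$. Its determinant is $kn-st$. So these pairs correspond bijectively to the triples $(k,s,t)$ with $0\le s,t<k$ and $st\equiv-r\pmod k$. With $n'=n+k-s-t$ we have
\[
w-v=(-n',n-s),\qquad kn=r+st,\qquad kn'=r+(k-s)(k-t).
\]
In particular $n,n'>0$. We claim that
\begin{equation}\label{claim}
\Lambda\cap B\subset\Z v\iff n>X,\quad n'>X\quad\text{and}\quad kX<2r .
\end{equation}

Assume the right side. Every $z\in B$ has $|\det(v,z)|\le kX<2r$, so a point of $\Lambda\cap B$ outside $\Z v$ has the form $\pm(w+iv)$. For $i\ge0$ the second coordinate of $w+iv$ is at least $n$. For $i\le-1$ its first coordinate is at most $-n'$. Hence there is no such point.

Assume the left side. Then $s\le X$ and $k-s\le X$. From $k(t-n)=(k-s)t-r$ we get $-n\le t-n<X$, so $w\notin B$ forces $n>X$. Similarly $-X<n-s<n'$, so $w-v\notin B$ forces $n'>X$. Finally
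\[
2(kX-r)<st+(k-s)(k-t)\le Xt+X(k-t)=kX,
\]
which gives $kX<2r$.

By \eqref{claim}, $N_1=2\sum_{k<2r/X}\mathcal N(k)$, and the formula follows from \eqref{euler}. If $r\le X$, only $k=1$ can occur, and $\mathcal N(1)=0$. \qed

\subsection{Proof of Theorem \ref{main}}
Put $Y=r/X$ and $\xi=r/X^2$. For real $0<k<2Y$ let
\[
\mathcal D_k=\big\{(x,y)\in[0,1)^2:\ \min\{xy,(1-x)(1-y)\}>(kX-r)/k^2\big\}.
\]
This is a convex set which shrinks as $k$ grows. It is the whole square for $k<Y$. It is empty for $k\ge Y+Y^2/X$, as the minimum never exceeds $1/4$. In both cases $\mathcal N(k)=\nu(k)|\mathcal D_k|$ for integral $k$.

For each remaining integer $k$, put $K=k^{1/3}$. Take the outer and inner parallel sets of $\mathcal D_k$ at distance $1/K$, convolve their indicator functions with a smooth bump of radius $1/K$ and mass one, and periodize. This gives a majorant and a minorant of the indicator function of $\mathcal D_k$, with integrals $|\mathcal D_k|+O(1/K)$. By convexity they satisfy the hypotheses of Lemma \ref{poisson}. That lemma, \eqref{weil} and $\nu(k)\le k\tau(k)$ give
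\[
\mathcal N(k)-\nu(k)|\mathcal D_k|\lle k/K+(kK)^{1/2}+(k,r)\ll k^{2/3}+(k,r).
\]
There are at most $1+Y^2/X$ such $k$, all less than $2Y$. By partial summation and \eqref{nusum},
\[
\sum_{k<2Y}\mathcal N(k)=\fS(r)\int_0^{2Y}k|\mathcal D_k|\diff k+O\big(X^\ve(Y+Y^{8/3}/X)\big).
\]

To compute the integral, use the symmetry $(x,y)\mapsto(1-x,1-y)$ to restrict to $x+y<1$. There the condition defining $\mathcal D_k$ is $xyk^2-Xk+r>0$. For $k<2Y$ this means $k<Y\mathcal C(\xi xy)$, where $\mathcal C(z)=(1-\sqrt{1-4z})/(2z)$ is the generating function of the Catalan numbers. Hence the integral equals
\[
Y^2\iint_{\substack{x,y>0\\x+y<1}}\mathcal C(\xi xy)^2\diff x\diff y
=Y^2\sum_{i\ge0}\frac{(2i+2)!\,\xi^i}{(i+1)!\,(i+2)!}\cdot\frac{i!^2}{(2i+2)!}=X^2\sum_{i\ge2}\frac{\xi^i}{i(i-1)^2}.
\]
The theorem now follows from Theorem \ref{exact}, \eqref{nusum} and \eqref{series}. \qed

\section{Initial reduction and the main steps of the proof of Theorem \ref{uniform}}
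By \eqref{vol} we may take $X$ to be an integer. For $r\le X^{16/9}$, Theorem \ref{main} gives $E_r(X)\lle X^{29/27}$, which is better than both assertions. So we assume
\begin{equation}\label{rlarge}
X^{16/9}\le r\le2X^2 .
\end{equation}

\subsection{Decomposition of the box}
Fix a smooth non-increasing function $w$ with $w(t)=1$ for $t\le0$ and $w(t)=0$ for $t\ge1$. Put $w_{C,K}(x)=w(K(|x|/C-1))$, and let $(C,K)$ run through the list
\[
(X/2^J,1),\ \dots,\ (X/2,1),\ (X,1),\ (X,2),\ \dots,\ (X,2^{J'}).
\]
Here $J$ is the least integer with $8(X/2^J)^2\le r$, and $X\le2^{J'}<2X$. To each pair attach the weight $w_{C,K}(a)w_{C,K}(b)w_{C,K}(c)w_{C,K}(d)$. The first weight vanishes on the surface $ad-bc=r$. The last agrees on $\Z^4$ with the indicator function of the box, and its $\omega$-integral is $\Vol(X)+O(X)$.

Write the last weight as a telescoping sum, changing one factor at a time. By symmetry we may move the changed factor to the variable $a$ and take $a>0$. Thus, up to $O(X)$, $E_r(X)$ is a sum of $O(\log X)$ terms
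\[
\mathcal E=\sum_{\substack{ad-bc=r\\a>0}}v_0(a)v_1(b)v_2(c)v_3(d)-\fS(r)\int_{a>0}v_0(a)v_1(b)v_2(c)v_3(d)\diff\omega .
\]
Each term belongs to a pair $(C,K)$ with $8C^2>r$. Each of $v_1,v_2,v_3$ is $w_{C,K}$ or its predecessor in the list, and $v_0$ is the difference of these two functions. So $a$ is confined to an interval of length $O(C/K)$ in $[C/2,2C]$. For each $i$, the functions $(C/K)^iv_h^{(i)}$ have size and total variation $O_i(1)$.

\subsection{Poisson summation}
For real $a>0$, let $f_a$ be the periodization of
\[
F_a(y_1,y_2)=v_0(a)\,v_1(ay_1)\,v_2(ay_2)\,v_3(ay_1y_2+r/a).
\]
The function $F_a$ is supported in $[-4,4]^2$, and $r/a^2\ll1$ on the support of $v_0$. The argument of $v_3$ is affine in each of $y_1,y_2$ separately. It follows that $f_a$ satisfies the hypotheses of Lemma \ref{poisson}, and that $(C/K)^i\partial_a^if_a$ is of class $\mathcal V(1)$ for $i\le3$. We need slightly more.

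\begin{lemma}\label{small}
Let $\eta=\min(1,r/C^2+1/K)$. There is a family $f_a^\flat$ with $\widehat{f_a^\flat}(m,n)=\widehat{f_a}(m,n)$ for $mn\ne0$, such that $(C/K)^i\partial_a^if_a^\flat$ is of class $\mathcal V(\eta)$ for $0\le i\le3$.
\end{lemma}
\begin{proof}
If $\eta\ge1/100$, take $f_a^\flat=f_a$. Otherwise, for $a$ in the support of $v_0$ and $h=1,2,3$, we have $v_h(ay)=1$ for $|y|\le1-2/K$ and $v_h(ay)=0$ for $|y|\ge1+2/K$. So the periodization $g_h$ of $y\mapsto v_h(ay)$ equals $2$ except within $2/K$ of an integer. Write $F_a=v_0v_1v_2-v_0v_1v_2(1-v_3)$, with the same arguments as before. The periodization of the first term is $v_0(a)g_1(y_1)g_2(y_2)$. We replace it by $v_0(a)(g_1(y_1)-2)(g_2(y_2)-2)$, which alters only the Fourier coefficients with $mn=0$. On the support of the second term, $|y_1|,|y_2|\le1+2\eta$ and $|y_1y_2|\ge1-2\eta$. So both variables are within $O(\eta)$ of $\pm1$ there.
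\end{proof}

Apply Lemma \ref{poisson} for each $a$. The function $a\mapsto\widehat{f_a}(0,0)$ has total variation $O(1)$, and $\int a\widehat{f_a}(0,0)\diff a$ is the integral in $\mathcal E$. By \eqref{nusum}, the zero frequency therefore cancels the second term of $\mathcal E$ up to $O(X^{1+\ve})$. We obtain
\begin{equation}\label{EB}
\mathcal E=\sum_{M\le KX^\ve}\sum_{l\le M}l\,\mathcal B_{l,M}+O(X^{1+\ve}),\quad
\mathcal B_{l,M}=\sum_{c\ge1}\sum_{(lm,ln)\in\mathcal R_M}\widehat{f_{lc}}(lm,ln)S(-mn,r;c).
\end{equation}
Here $c\ll X/l$ takes $O(1+X/(lK))$ values. Since $M\lle X$, \eqref{weil} gives
\begin{equation}\label{first}
\frac{l\,\mathcal B_{l,M}}X\lle\frac1l+\frac{(XM)^{1/2}}{Kl^2}.
\end{equation}

\subsection{The main propositions}
The following quantity measures the average size of $\lambda_j(r)$:
\[
\varrho(K)=\bigg(1+\frac1{K^2}\sum_j\lambda_j(r)^2\Big(1+\frac{\kappa_j}K\Big)^{-7/2}\bigg)^{1/2}.
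\]

\begin{proposition}\label{prop1}(\textbf{The first main proposition})
Let $K,N\ge1$ and $C\ge1/2$ satisfy $Nr\lle K^2C^2$. Let $H(x,c)=\sum_{|n|\le N}h_n(c)e(nx)$, where the $h_n$ are smooth and supported in an interval $I\subset[C/2,2C]$ of length $O(C/K)$. Suppose that
\[
\|\partial_c^iH(\cdot,c)\|_2\le(K/C)^iA_2,\qquad\|\partial_c^iH(\cdot,c)\|_\infty\le(K/C)^iA_\infty
\]
for all $c$ and $0\le i\le3$. Then
\[
\sum_{c\ge1}\sum_nh_n(c)S(n,r;c)\lle CK^{1/2}\varrho(K)\,\mathcal A,\qquad\mathcal A^2=\Big(1+\frac{C^2}r\Big)A_2^2+\frac{\sqrt N}KA_2A_\infty .
\]
\end{proposition}

\begin{proposition}\label{prop2}(\textbf{The second main proposition})
For all $r,T\ge1$,
\[
\sum_{\kappa_j\le T}\lambda_j(r)^2\ll(rT)^\ve\big(r^{11/36}T+r^{1/9}T^3\big).
\]
\end{proposition}

For $T=r^{7/72}$ this says that $\lambda_j(r)\ll r^{5/48+\ve}$ in mean square, and $5/48<7/64$. The two propositions are proved in \S\ref{sec1} and \S\ref{sec2}.

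\subsection{Proof of Theorem \ref{uniform}}
Put $\delta=11/36$, or $\delta=1/6$ if the Ramanujan--Petersson conjecture is assumed. By \eqref{EB}, it suffices to show that
\begin{equation}\label{goal}
l\,\mathcal B_{l,M}/X\lle X^\delta/l .
\end{equation}
For $K\ge X^{1-2\delta}$ this follows from \eqref{first}, since $M\lle K$. So let $K<X^{1-2\delta}$.

We may assume $C/l\ge1/2$, as otherwise $\mathcal B_{l,M}=0$. Apply Proposition \ref{prop1} to $H(x,c)=H_{l,M}(x;f_{lc})$, with $C/l$ in place of $C$ and $N=(M/l)^2$. The condition on $N$ holds because $M\lle K$ and $r<8C^2$. By Lemma \ref{small} and \eqref{Hnorms}, we can take $A_2\lle(\eta/lM)^{1/2}$ and $A_\infty\lle1/l$. Since $(1+C^2/r)\eta\le2+X^2/(rK)$ and $l\le M\lle K$, we get
\begin{equation}\label{second}
\frac{l\,\mathcal B_{l,M}}X\lle\varrho(K)\Big(\frac K{lM}\Big)^{1/2}+\frac{\varrho(K)}l\Big(\frac X{\sqrt r}+K^{1/4}\Big).
\end{equation}
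We claim that
\begin{equation}\label{three}
\varrho(K)\frac X{\sqrt r}\lle X^\delta,\qquad\varrho(K)K^{1/4}\lle X^\delta,\qquad\varrho(K)\lle X^\delta K^{-1/2}+X^{2\delta-1/2}K^{1/2}.
\end{equation}
Under the conjecture $\varrho(K)\lle1$, and all three bounds follow from \eqref{rlarge} and $K<X^{2/3}$. Unconditionally, $\varrho(K)\lle r^{7/64}$, and $Xr^{-25/64}\le X^{11/36}$ by \eqref{rlarge}. This is the first bound. By Lemma \ref{means},
\[
\varrho(K)\lle1+\min(X^{7/32},X^{1/2}/K)\le1+X^{37/128}K^{-1/4},
\]
which gives the second. The third follows from Proposition \ref{prop2} by dyadic subdivision.

Inserting \eqref{three} into \eqref{second} yields
\[
\frac{l\,\mathcal B_{l,M}}X\lle\frac{X^\delta}l+\frac{X^{2\delta-1/2}K}{(lM)^{1/2}}.
\]
The geometric mean of the last term here and the last term of \eqref{first} is $X^\delta l^{-5/4}$. This proves \eqref{goal}. \qed

\section{Proof of Proposition \ref{prop1}}\label{sec1}
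\subsection{A Poincar\'e series}
Denote the sum to be estimated by $\mathcal B$. For $g=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ with $c>0$, we use the coordinates $x=a/c$, $c$ and $z=d/c$. Fix $\psi\in C_c^\infty(-1,1)$ with integral $1$, and put
\[
\Psi(g)=H(x,c)\,e(rz)\,\psi(rz/K),\qquad P(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi(\gamma g),
\]
with $\Psi(g)=0$ if $c=0$. The function $\Psi$ is smooth and left $\Gamma_\infty$-invariant. It vanishes unless the bottom row $(c,d)$ lies in the rectangle
\[
\mathcal T=I\times[-2CK/r,\,2CK/r],
\]
whose area is $O(C^2/r)$. Hence $P\in C_c^\infty(\Gamma\backslash G)$. Right translation by $n(t)$ fixes $x$ and $c$ and adds $t$ to $z$. Unfolding, we find
\begin{equation}\label{unfold}
\int_0^1P(n(t))e(-rt)\diff t=\sum_{c\ge1}\ \sum_{\substack{d\bmod c\\(d,c)=1}}H\Big(\frac{\bar d}c,c\Big)e\Big(\frac{rd}c\Big)\int_\R\psi\Big(\frac{rz}K\Big)\diff z=\frac Kr\,\mathcal B .
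\end{equation}

\subsection{Estimation of the norms}
\begin{lemma}\label{norms}
For $i,j\in\{0,1\}$ we have $\|D^i\Omega^jP\|\lle K^{i+2j}\,Cr^{-1/2}\mathcal A$.
\end{lemma}
\begin{proof}
Put $\vartheta=\frac12c\,\partial_c$. In our coordinates
\[
D=\vartheta-z\partial_z,\qquad D_+=\partial_z,\qquad D_-=2z\vartheta-z^2\partial_z-c^{-2}\partial_x,
\]
and so $\Omega=\vartheta^2+\vartheta-c^{-2}\partial_x\partial_z$. When applied to $\Psi$, each $\vartheta$ costs a factor $O(K)$ and each $\partial_z$ a factor $O(r)$, while $|z|\le K/r$. By Bernstein's inequality, $\partial_x$ costs a factor $O(N)$ in both norms. Since $Nr/C^2\lle K^2$, the function $K^{-i-2j}|D^i\Omega^j\Psi|$ is at most a sum of $O(1)$ functions
\[
\Psi^*(g)=|H^*(x,c)|\,\mathbf 1_{\mathcal T}(c,d).
\]
Here $H^*(\cdot,c)$ is a trigonometric polynomial of degree at most $N$, with $\|H^*\|_2\lle A_2$ and $\|H^*\|_\infty\lle A_\infty$.

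Let $P^*$ be the Poincar\'e series of $\Psi^*$. At most $\mathfrak m(g)=\#(\Z^2g\cap\mathcal T)$ of its terms are non-zero at $g$, and $\mathfrak m$ is $\Gamma$-invariant. The Haar measure is a constant multiple of $\mathrm dx\diff c\diff d$. By the Cauchy--Schwarz inequality and unfolding,
\begin{equation}\label{mult}
\|P^*\|^2\ll\iint_{\mathcal T}\int_0^1|H^*(x,c)|^2\,\mathfrak m(g)\diff x\diff c\diff d .
\end{equation}
The difference between a point counted by $\mathfrak m(g)$ and $(c,d)$ has the form
\[
(q,-p)g=(qx-p)(c,d)-(0,q/c),\qquad p,q\in\Z.
\]
Comparing with the sides of $\mathcal T$, we get $|qx-p|\ll1/K$ and $|q|\ll KC^2/r$. The pairs with $q=0$ contribute $\lle A_2^2$ to the inner integral in \eqref{mult}. For the others write $(q,p)=\pm h(q',p')$ with $(q',p')=1$ and $Q\le q'<2Q$, where $Q$ is a power of two. Then $hQ\ll KC^2/r$. For fixed $h$ and $Q$ the contribution is
\[
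\ll\int_{|\beta|\ll1/(hQK)}\sum_{Q\le q'<2Q}\ \sum_{\substack{p'\bmod q'\\(p',q')=1}}\Big|H^*\Big(\frac{p'}{q'}+\beta,c\Big)\Big|^2\diff\beta
\lle\frac{\min\{(N+Q^2)A_2^2,\ Q^2A_\infty^2\}}{hQK},
\]
by the classical large sieve inequality \cite[Chap.~7]{IK} and the trivial bound. This is at most $(QA_2^2+\sqrt NA_2A_\infty)/(hK)$. Summing over $h$ and $Q$, we see that the inner integral in \eqref{mult} is $\lle\mathcal A^2$. The lemma follows.
\end{proof}

\subsection{Application of the spectral expansion}
For $W$ with $W$ and $yW'$ in $L^2(\mathrm dy/y)$ we have
\[
|W(r)|^2\le2\|W\|\,\|yW'\|\le K\|W\|^2+K^{-1}\|yW'\|^2 .
\]
So \eqref{unfold} and Lemma \ref{spectral} give
\[
\frac Kr|\mathcal B|\ll\Big(\frac Kr\Big)^{1/2}\int|\lambda_\pi(r)|(1+|\Omega_\pi|)^\ve\big(\|P_\pi\|+K^{-1}\|DP_\pi\|\big)\diff\pi .
\]
We multiply and divide by $1+|\Omega_\pi|/K^2$, and use the Cauchy--Schwarz inequality and Plancherel's formula. The integral is then
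\[
\ll\bigg(\int\frac{|\lambda_\pi(r)|^2(1+|\Omega_\pi|)^{\ve}}{(1+|\Omega_\pi|/K^2)^2}\diff\pi\bigg)^{1/2}\sum_{i,j\in\{0,1\}}\frac{\|D^i\Omega^jP\|}{K^{i+2j}}.
\]
The holomorphic and continuous spectra contribute $\lle K^2$ inside the bracket, so the first factor is $\lle K\varrho(K)$. The second is $\lle Cr^{-1/2}\mathcal A$ by Lemma \ref{norms}. Hence $\mathcal B\lle CK^{1/2}\varrho(K)\mathcal A$. \qed

\section{Proof of Proposition \ref{prop2}}\label{sec2}
The Kim--Sarnak bound gives the estimate $r^{7/32+\ve}T^2$, which suffices if $T\le r^{1/12}$ or $T\ge r^{1/9}$. We may therefore assume that $r$ is large and
\[
r^{1/12}\le T\le r^{1/9}.
\]
All forms in this section have $\kappa_j\le T$.

\subsection{A large sieve inequality in short intervals}
\begin{lemma}\label{short}
Let $k\in\{2,4\}$ and write $L(s,\sym^ku_j)=\sum_nA_j(n)n^{-s}$. Let $\mathcal F$ be a set of $R$ forms whose $k$-th symmetric powers are distinct. For $N\ge1$ and $U\ge T^{4/3}$,
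\[
\sum_{N\le n\le N+N/U}\Big|\sum_{j\in\mathcal F}A_j(n)\Big|^2\ll U^\ve\Big(\frac{RN}U+R^2U^{12}\Big).
\]
\end{lemma}
\begin{proof}
Write $L_{jj'}(s)=\sum_nA_{jj'}(n)n^{-s}$. By Cauchy's identity for Schur polynomials,
\[
A_{jj'}(n)=\sum_{\mathbf m}s_j(\mathbf m)s_{j'}(\mathbf m).
\]
Here $\mathbf m$ assigns a partition of $v$ to each $p^v\,\|\,n$, and $s_j(\mathbf m)$ is the product of the corresponding Schur polynomials in the Satake parameters of $\sym^ku_j$. These numbers are real, and the partitions with one part give $A_j(n)$. Consequently (compare \cite{LP})
\[
\Big|\sum_{j\in\mathcal F}A_j(n)\Big|^2\le\sum_{j,j'\in\mathcal F}A_{jj'}(n),\qquad2|A_{jj'}(n)|\le A_{jj}(n)+A_{j'j'}(n).
\]
So the sum in the lemma is $\ll\sum_{j,j'}\Sigma_{jj'}$, where
\[
\Sigma_{jj'}=\sum_nA_{jj'}(n)e^{-U^2\log^2(n/N)}=\frac{\sqrt\pi}{2\pi iU}\int_{(2)}L_{jj'}(s)N^se^{s^2/4U^2}\diff s .
\]

Move the contour to $\Re s=-\ve$. By Lemma \ref{lifts}, a pole is crossed only if $j=j'$, and it contributes $O(T^\ve N/U)$. On the new line we apply the functional equation and expand $L_{jj'}(1-s)$. Since $\sum_n|A_{jj'}(n)|n^{-1-\ve}\ll T^\ve$, it remains to show that, uniformly in $y>0$,
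\begin{equation}\label{gamma}
\int_\R\gamma_{jj'}(-\ve+it)\,y^{it}\,e^{(-\ve+it)^2/4U^2}\diff t\ll U^{13+\ve}.
\end{equation}
There are at most $25$ shifts $\mu$, all with $|\mu|\le8T$. So the range $|t|\le16T$ contributes $O(T^{27/2+\ve})$, which is acceptable. Let $Z\le|t|\le2Z$ with $Z\ge16T$. By Stirling's formula,
\[
\gamma_{jj'}(-\ve+it)=c_\pm e^{-i\Phi(t)}\big(1+O(1/Z)\big)\prod_\mu|t+\mu|^{1/2+\ve},\qquad\Phi(t)=\sum_\mu(t+\mu)\log\frac{|t+\mu|}{2\pi e},
\]
where $c_\pm\ll1$ depends on $t$ only through its sign. Here $|\Phi''(t)|\asymp1/Z$. By the second derivative bound and partial integration, this range contributes $O(Z^{13+\ve}e^{-Z^2/8U^2})$. Summing over dyadic $Z$ proves \eqref{gamma}.
\end{proof}

\subsection{Forms with the same symmetric fourth power}
Let $\alpha_j(p)^{\pm1}$ be the Satake parameters of $u_j$, with $|\alpha_j(p)|\ge1$. Put $x_j(p)=\lambda_j(p^2)$. Then $x_j(p)\ge-1$ and $\lambda_j(p^4)=x_j(p)^2-x_j(p)-1$. We first note that
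\begin{equation}\label{local}
\sym^4u_i\cong\sym^4u_j\quad\text{and}\quad\lambda_j(p^4)\ne0\quad\Longrightarrow\quad x_i(p)=x_j(p).
\end{equation}
Indeed, with $\beta=\alpha_j(p)^2$ and $\beta'=\alpha_i(p)^2$, the multisets $\{\beta^{\pm1},\beta^{\pm2}\}$ and $\{\beta'^{\pm1},\beta'^{\pm2}\}$ agree. If $\beta'\ne\beta^{\pm1}$, then $\beta'=\beta^{\pm2}$ and $\beta=\beta'^{\pm2}$, so $\beta^3=1$ or $\beta^5=1$. The first case would give $\beta'=\beta^{\pm1}$ after all. So $\beta$ is a primitive fifth root of unity, and $\lambda_j(p^4)=0$.

\begin{lemma}\label{fibres}
With $O(T^{13/7+\ve})$ exceptions, each $u_j$ shares its symmetric fourth power with only $O(T^\ve)$ forms.
\end{lemma}
\begin{proof}
Let $\Theta(x)=x^2(x^2-x-1)^2(x_0-x)$. By the Hecke relations,
\[
\Theta(x_j(p))=c_0+\sum_{h=1}^7c_h\lambda_j(p^{2h}),
\]
where the $c_h$ depend only on $x_0$, and $c_0$ is the Sato--Tate mean of $\Theta$. Fix $x_0$ so large that $c_0\ge2$. Let $\mathcal P$ be the set of primes up to $T^{1/7}$. Call $u_j$ \emph{good} if $\sum_{p\in\mathcal P}\Theta(x_j(p))\ge|\mathcal P|$. Any other form has $|\sum_{p\in\mathcal P}\lambda_j(p^{2h})|\gg|\mathcal P|$ for some $1\le h\le7$. Since $p^{2h}\le T^2$, \eqref{sls} shows that there are $\ll T^{2+\ve}/|\mathcal P|\ll T^{13/7+\ve}$ such forms.

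Let $u_j$ be good, and let $\mathcal F$ consist of the $R$ forms with the same symmetric fourth power. As $\Theta$ is bounded above on $[-1,\infty)$, there are $\gg|\mathcal P|$ primes in $\mathcal P$ with $\Theta(x_j(p))\ge1/2$. At these primes $\lambda_j(p^4)\ne0$ and $|x_j(p)|\gg1$. The products $n$ of $140$ distinct such primes satisfy $n\le T^{20}$, and there are $\gg T^{20-\ve}$ of them. By \eqref{local}, the $n$-th coefficient of $L(s,\sym^2u_i)$ is the same for all $i\in\mathcal F$, and it is $\gg1$ in modulus.

The symmetric squares are distinct. We apply Lemma \ref{short} with $k=2$ and $U=T^{4/3}$ to $O(U\log T)$ intervals covering $[1,T^{20}]$. This gives
\[
R^2T^{20-\ve}\ll T^\ve\big(RT^{20}+R^2T^{52/3}\big),
\]
whence $R\ll T^\ve$.
\end{proof}

\subsection{Large values of Hecke eigenvalues}
Let $r_j$ be the product of the prime powers $p^v\,\|\,r$ with $|\alpha_j(p)|>1$. At these primes $\alpha_j(p)$ is real, so all the Satake parameters of $\sym^4u_j$ are positive. In the notation of Lemma \ref{short} with $k=4$, it follows that
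\begin{equation}\label{lower}
A_j(r_j^2)\ge\prod_{p^v\|r}|\alpha_j(p)|^{8v}\ge\Big(\frac{|\lambda_j(r)|}{\tau(r)}\Big)^8 .
\end{equation}

Let $Tr^\ve\le V\le r$. Consider $R$ forms with $|\lambda_j(r)|\ge\tau(r)V$, with distinct symmetric fourth powers and with a common value of $r_j$. Apply Lemma \ref{short} with $N=r_j^2$ and $U=V^{4/3}r^{-\ve}$, keeping only the term $n=N$. By \eqref{lower},
\[
R^2V^{16}\ll r^\ve\big(Rr^2/U+R^2V^{16}r^{-12\ve}\big).
\]
The last term is absorbed by the left side, so $R\ll r^{2+2\ve}V^{-52/3}$. There are at most $\tau(r)$ values of $r_j$. By Lemma \ref{fibres}, the number of good forms with $|\lambda_j(r)|\ge\tau(r)V$ is therefore
\[
\ll r^\ve\min(T^2,\ r^2V^{-52/3})\le r^\ve\,T^{23/13}\,r^{3/13}\,V^{-2}.
\]
We sum over dyadic values of $V$. The forms with $|\lambda_j(r)|<\tau(r)Tr^\ve$ contribute $O(r^\ve T^4)$, and for the forms that are not good we use the Kim--Sarnak bound. Thus
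\[
\sum_{\kappa_j\le T}\lambda_j(r)^2\ll r^\ve\big(r^{3/13}T^{23/13}+r^{7/32}T^{13/7}+T^4\big).
\]
Put $Z_1=r^{11/36}T$ and $Z_2=r^{1/9}T^3$. The first term equals $Z_1^{8/13}Z_2^{5/13}$. The second is at most $r^{2/9}T^{13/7}=Z_1^{4/7}Z_2^{3/7}$. The third is at most $Z_2$. This proves the proposition. \qed

\section{Proof of Theorem \ref{near}}
Let $n_0$ be the largest integer below $\sqrt r$, and consider first the square $[-n_0,n_0]^2$. Two of its vectors in a common closed quadrant have determinant less than $r$ in modulus. Hence $\fp(\Lambda)\le2$ for every $\Lambda$ of index $r$. By Minkowski's theorem, a lattice with $\fp(\Lambda)=0$ has a primitive vector of norm $n_0+1$, so \eqref{psum} gives $N_0\le4\nu(n_0+1)\lle X$. Using \eqref{psum} again,
\begin{equation}\label{centre}
\mathcal S_r(n_0)=4N_2=4\sum_\Lambda(\fp(\Lambda)-1)+4N_0=16\sum_{n\le n_0}\nu(n)-4\sigma(r)+O(X^{1+\ve}).
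\end{equation}
This recovers the second bound in \eqref{CM}.

Next we count the matrices of norm exactly $n$, for $n$ between $n_0$ and $X$. There are $O(X^{1/2})$ such $n$, and each satisfies $n^2-r\ll X^{3/2}$. By the divisor bound, only $O(X^{1+\ve})$ of these matrices in total have a zero entry or two entries of maximal modulus. Apart from them, the count for $n$ is eight times the number of pairs $(b,c)$ with
\[
0<|b|,|c|<n,\qquad bc\equiv-r\ (\mathrm{mod}\ n),\qquad bc\le n^2-r .
\]
Replacing the last condition by $bc<0$ affects $O(X^{1/2})$ values of $bc$, and so $O(X^{1/2+\ve})$ pairs. The number of pairs then becomes $2\nu(n)$, with an error $O(n)$ if $n\mid r$. Together with \eqref{centre} and \eqref{nusum}, this gives
\[
\mathcal S_r(X)=\fS(r)\big(8X^2-4\zeta(2)r\big)+O(X^{1+\ve}).
\]
On the other hand, \eqref{alpha} shows that $\alpha(r/a^2)=2+O(X^{-1/2}\log X)$ for $a$ between $\sqrt r$ and $X$. Hence, by \eqref{vol},
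\[
\Vol(X)=\fI(1)r+8(X^2-r)+O(X\log X)=8X^2-4\zeta(2)r+O(X\log X),
\]
and the theorem follows. \qed

\end{document}
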